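\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\newcommand{\real}{\mathbb{R}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\hp}{\mathbb{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Random walks and semigroups common to classical and free convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical and the free convolution powers of a Cauchy distribution coincide. We determine all the classical random walks and free random walks which agree asymptotically, with no assumption on moments, tails or symmetry.

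We prove that, point measures aside, the Kolmogorov distance between $\mu^{\ast n}$ and $\nu^{\boxplus n}$ tends to zero if and only if $\mu$ and $\nu$ are attracted to the Cauchy distribution with a common normalization. If the distance decays exponentially, then the Fourier transform of $\mu$ equals that of a Cauchy distribution near the origin. If it decays faster than every exponential, then $\mu=\nu$ is a Cauchy distribution, and no fixed exponential rate suffices for this conclusion. Hence the Cauchy distributions and point measures form the largest semigroup on which the two convolutions agree, and the largest semigroup of fixed points of the classical-to-free Bercovici--Pata bijection.

A single convolution behaves differently: we construct symmetric measures $\mu_1,\mu_2$, neither of them a Cauchy distribution or a point measure, such that $\mu_1\ast\mu_2=\mu_1\boxplus\mu_2$. In an appendix we find all the periodic points of the Bercovici--Pata bijection that are symmetric or supported on a half-line.
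\end{abstract}

\section{Introduction}
Sums of independent random variables and sums of free random variables obey parallel limit theorems. Bercovici and Pata \cite{BP} proved that the normalized classical powers $\mu^{\ast n}$ of a probability measure converge exactly when the free powers $\mu^{\boxplus n}$ converge under the same normalization. The two limits are related by a bijection $\Lambda$ from the classically infinitely divisible distributions onto the freely infinitely divisible ones. The limits usually differ; for instance, $\Lambda$ sends the Gaussian to the semicircle law.

The Cauchy distributions are the known exception. Let $\cC$ be the set of the Cauchy distributions and the point measures. If $\gamma\in\cC$, then $\mu\ast\gamma=\mu\boxplus\gamma$ for every $\mu$ \cite{BV}, and so $\gamma^{\ast n}=\gamma^{\boxplus n}$ and $\Lambda(\gamma)=\gamma$. It is natural to ask whether the two theories meet anywhere else.

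The corresponding question for the Boolean convolution $\uplus$ was settled by Arizmendi and Hasebe \cite[Appendix]{AH}. They showed that $\cC$ is the set of the fixed points of each map $\mathbb{B}_t$, $t>0$, of the Belinschi--Nica semigroup \cite{BN}. Equivalently, $\mu^{\uplus t}=\mu^{\boxplus t}$ for some $t>1$ only if $\mu\in\cC$. Their proof reduces the problem to a functional equation for the reciprocal Cauchy transform, in terms of which both convolutions are described. The classical convolution has no such description. For compactly supported measures, fourth moments already distinguish $\ast$ from $\boxplus$, and Hein\"avaara \cite{H} recently proved that $\int f\,d(\mu\ast\nu)\geq\int f\,d(\mu\boxplus\nu)$ whenever $f''''\geq0$. For a measure attracted to a stable law, one can compare the two limits given by \cite{BP}. The latter method gives no information inside the domain of attraction of the Cauchy distribution beyond the common limit. Nor does it decide the case of a general measure, whose normalized powers may have many limit points or no non-degenerate one.

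We treat arbitrary measures. Let $d$ be the Kolmogorov distance and suppose that $\nu$ is not a point measure. Our first result, Theorem \ref{merge}, says that
\[
d(\mu^{\ast n},\nu^{\boxplus n})\to0
\]
if and only if $\mu$ and $\nu$ are attracted to the Cauchy distribution with a common normalization. Thus a free random walk can be imitated by a classical one only in this domain of attraction.

Our second result, Theorem \ref{rate}, describes how close the two walks can be there. If
\[
\theta:=\limsup_{n\to\infty}d(\mu^{\ast n},\nu^{\boxplus n})^{1/n}<1,
\]
then the Fourier transform of $\mu$ coincides with that of a Cauchy distribution at every point where its modulus exceeds $\theta$. If $\theta=0$, then $\mu=\nu$ is a Cauchy distribution. In particular,
\[
\mu^{\ast n}=\mu^{\boxplus n}\text{ for all large }n\quad\Longleftrightarrow\quad\mu\in\cC,
\]
and a classical L\'evy process has the marginal distributions of a free L\'evy process only if it is a Cauchy process with drift or a pure drift.

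The proofs start from a formula for the Fourier transform of a free power. After rescaling, that formula becomes a Fej\'er mean of a bounded analytic function, and the classical semigroup law says that the Fej\'er means are multiplicative on the powers of this function. We show that only constants have this property. For the second result we use the fact that a free power depends analytically on its exponent, so that high order differences in the exponent are very small. The same differences of classical powers can be calculated explicitly.

One might expect that $\mu_1\ast\mu_2=\mu_1\boxplus\mu_2$ always forces one of the factors to be in $\cC$. We prove this when $\mu_2$ is the reflection of $\mu_1$, and we disprove it in general. Two questions remain open: whether the single equation $\mu\ast\mu=\mu\boxplus\mu$, or the single equation $\Lambda(\mu)=\mu$, has a solution outside $\cC$. We exclude symmetric solutions of both.

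Section \ref{sec2} collects the notation and known facts. Sections \ref{sec3} and \ref{sec4} contain the two main theorems. Section \ref{sec5} concerns a single convolution, and the Appendix concerns individual fixed points of $\Lambda$.

\section{Preliminaries}\label{sec2}
\subsection{Transforms on the right half-plane}
We write $\cP(\real)$ for the set of the Borel probability measures on $\real$, and $\hp$ for the half-plane $\{\re z>0\}$. For $\mu\in\cP(\real)$, let $\widehat\mu(t):=\int_\real e^{-itx}\mu(dx)$ and
\begin{equation}\label{G}
\cG_\mu(z):=\int_\real\frac{\mu(dx)}{z+ix}=\int_0^\infty e^{-zt}\widehat\mu(t)\,dt,\qquad z\in\hp.
\end{equation}
We also put
\[
\cF_\mu(z):=\frac1{\cG_\mu(z)},\qquad b_\mu(z):=\cF_\mu(z)-z.
\]
These are the Cauchy transform, its reciprocal and the energy function, rotated by a right angle. One has $\re b_\mu\geq0$ on $\hp$ and $b_\mu(R\lambda)/R\to0$ as $R\to\infty$, locally uniformly in $\lambda\in\hp$. Conversely, any analytic function on $\hp$ with these two properties equals $b_\mu$ for a unique $\mu$. If $\mu$ is not a point measure, then $\re b_\mu>0$ on $\hp$. See \cite{BV,M}.

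\subsection{Additive free convolution}
The inverse $\cF_\mu^{-1}$ is defined in a truncated cone around the positive axis and satisfies $\cF_\mu^{-1}(\lambda)=\lambda(1+o(1))$ there. The free convolution is determined by
\begin{equation}\label{free}
\cF_{\mu\boxplus\nu}^{-1}(\lambda)=\cF_\mu^{-1}(\lambda)+\cF_\nu^{-1}(\lambda)-\lambda,
\end{equation}
and it is weakly continuous \cite{BV}. For $n\in\nat$ there is an analytic map $\omega_n:\hp\to\hp$ such that \cite{BB}
\begin{equation}\label{sub0}
\omega_n(z)=z+(n-1)b_\nu(\omega_n(z)),\qquad \cF_{\nu^{\boxplus n}}(z)=\cF_\nu(\omega_n(z)).
\end{equation}
The self-map $\omega\mapsto z+(n-1)b_\nu(\omega)$ of $\hp$ is not the identity, so it has at most one fixed point. Therefore
\begin{equation}\label{sub}
\cG_{\nu^{\boxplus n}}(z)=\cG_\nu(\omega)\quad\text{whenever }\omega\in\hp\text{ and }z=\omega-(n-1)b_\nu(\omega)\in\hp.
\end{equation}

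\subsection{Cauchy distributions and the Bercovici--Pata bijection}
For $\re c\geq0$, let $\gamma_c$ be the measure with $\widehat{\gamma_c}(t)=e^{-ct}$ for $t\geq0$, or equivalently with $b_{\gamma_c}\equiv c$. It is a point measure if $\re c=0$, and the Cauchy distribution with center $\im c$ and scale $\re c$ otherwise. Thus $\cC=\{\gamma_c:\re c\geq0\}$.

The bijection $\Lambda$ satisfies $\Lambda(\mu\ast\nu)=\Lambda(\mu)\boxplus\Lambda(\nu)$, commutes with affine maps and fixes every element of $\cC$. For any $\mu_n\in\cP(\real)$, the measures $\mu_n^{\ast n}$ converge weakly to $\rho$ if and only if $\mu_n^{\boxplus n}$ converge weakly to $\Lambda(\rho)$ \cite{BP}.

\subsection{The Kolmogorov distance}
The distance $d(\rho_1,\rho_2):=\sup_x|\rho_1((-\infty,x])-\rho_2((-\infty,x])|$ is invariant under increasing affine maps. For $z\in\hp$ and an integer $l\geq0$ we have
\begin{equation}\label{kol}
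\Big|\int_0^\infty u^le^{-zu}\big(\widehat{\rho_1}(u)-\widehat{\rho_2}(u)\big)du\Big|\leq\pi(l+1)\,d(\rho_1,\rho_2)\int_0^\infty u^le^{-u\re z}du.
\end{equation}
Indeed, the integral on the left is $l!\int(z+ix)^{-l-1}(\rho_1-\rho_2)(dx)$, and the total variation of $x\mapsto(z+ix)^{-l-1}$ is at most $\pi(l+1)(\re z)^{-l-1}$.

\section{On the merging of classical and free random walks}\label{sec3}
\subsection{On the Fourier transform of a free power}
The following formula is a form of Lagrange inversion. Vertical lines are oriented upwards.
\begin{lem}\label{fourier}
For $\nu\in\cP(\real)$, $n\in\nat$ and $t,a>0$,
\begin{equation}\label{four}
\widehat{\nu^{\boxplus n}}(t)=-\frac1{2\pi it}\int_{\re\omega=a}e^{t\omega-t(n-1)b_\nu(\omega)}\,\cG_\nu'(\omega)\,d\omega.
\end{equation}
\end{lem}
\begin{proof}
Suppose first that $\nu$ has compact support. Then so does $\nu^{\boxplus n}$, and integration over a large circle gives
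\[
\widehat{\nu^{\boxplus n}}(t)=\frac1{2\pi i}\oint e^{tz}\cG_{\nu^{\boxplus n}}(z)\,dz=-\frac1{2\pi it}\oint e^{tz}\cG'_{\nu^{\boxplus n}}(z)\,dz.
\]
We substitute $z=\omega-(n-1)b_\nu(\omega)$, which is conformal near $\infty$. By (\ref{sub}) and analytic continuation, we obtain the integrand of (\ref{four}). The functions $b_\nu$ and $\cG_\nu'$ are analytic outside a compact subset of $i\real$, and they are respectively $O(1)$ and $O(|\omega|^{-2})$ at $\infty$. So the circle can be replaced by the line $\re\omega=a$.

For a general $\nu$, let $\nu_m$ be $\nu$ conditioned on $[-m,m]$. Then $\nu_m\to\nu$ in total variation. Since $\cG_\nu'(\omega)=-\int(\omega+ix)^{-2}\nu(dx)$, we have $\cG_{\nu_m}'\to\cG_\nu'$ in $L^1$ on the line. The exponential factors converge pointwise and are bounded by $e^{ta}$. Hence (\ref{four}) passes to the limit.
\end{proof}

\subsection{On Fej\'er means of bounded analytic functions}
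For a bounded analytic function $f$ on $\hp$, we define
\[
(Tf)(t):=\frac1{2\pi it}\int_{\re\lambda=a}e^{t\lambda}f(\lambda)\frac{d\lambda}{\lambda^2},\qquad t>0.
\]
This does not depend on $a>0$. For $t\leq0$ the integral vanishes, as one sees by letting $a\to\infty$. Therefore $e^{t\lambda}$ may be replaced by $e^{t\lambda}+e^{-t\lambda}-2$ in the definition. Letting then $a\to0$, we express $Tf$ as a Fej\'er mean of the boundary values of $f$:
\begin{equation}\label{fejer}
(Tf)(t)=\int_\real f(iy/t)\,\kappa(y)\,dy,\qquad\kappa(y):=\frac{1-\cos y}{\pi y^2}.
\end{equation}
As $\kappa$ is a probability density, $T1=1$ and $|Tf|\leq\|f\|_\infty$. Fourier inversion gives
\begin{equation}\label{inv}
\frac{f(\lambda)}{\lambda^2}=\int_0^\infty te^{-\lambda t}(Tf)(t)\,dt,\qquad\lambda\in\hp.
\end{equation}

\begin{defi}
A bounded analytic function $f$ on $\hp$ is called \emph{multiplicative} if $T(f^k)=(Tf)^k$ on $(0,\infty)$ for every $k\in\nat$.
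\end{defi}
If $f$ is multiplicative, so is $\alpha f+\beta$ for $\alpha,\beta\in\comp$. The next lemma shows that a multiplicative function is controlled by its Fej\'er means along any sequence of large scales.

\begin{lem}\label{window}
Let $f$ be multiplicative and non-constant, and let $g:=Tf$. Suppose that $r\geq0$ and that an infinite set $S\subset\nat$ satisfies
\[
\limsup_{S\ni k\to\infty}\ \sup_{\delta k\leq t\leq k/\delta}|g(t)|\leq r\quad\text{for every }\delta\in(0,1).
\]
Then $\|f\|_\infty\leq r$.
\end{lem}
\begin{proof}
Suppose that $|f(\lambda_0)|>r_1>r$ for some $\lambda_0\in\hp$, and put $a:=\re\lambda_0$. Fix $\varepsilon>0$ and choose $\delta\in(0,1)$ so small that
\[
ea\delta\leq2\varepsilon,\qquad\|f\|_\infty\Big(\frac{ea\delta}{2\varepsilon}\Big)^\varepsilon\leq r_1,\qquad\|f\|_\infty\, e^{-a/(4\delta)}\leq r_1.
\]
Let $|\lambda-\lambda_0|\leq a/2$ and let $k\in S$ be large. By (\ref{inv}),
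\[
\frac{f(\lambda)^k}{\lambda^2}=\int_0^\infty te^{-\lambda t}g(t)^k\,dt.
\]
The integral over $[\delta k,k/\delta]$ is $O(r_1^k)$ by assumption. The integral over $[k/\delta,\infty)$ is $O(\|f\|_\infty^ke^{-ak/(4\delta)})=O(r_1^k)$. On $[0,\delta k]$ we write $e^{-\lambda t}=e^{-\lambda_0t}e^{(\lambda_0-\lambda)t}$ and replace the last factor by the first $N:=\lceil\varepsilon k\rceil$ terms of its Taylor series. Since $N!\geq(N/e)^N$, the resulting error is at most
\[
\|f\|_\infty^k\frac{(a\delta k/2)^N}{N!}\int_0^\infty te^{-at/2}dt=O(r_1^k).
\]
Thus $f(\lambda)^k/\lambda^2=P_k(\lambda)+O(r_1^k)$ uniformly on the disc, where $P_k$ is a polynomial of degree at most $\varepsilon k$.

Let $M(s)$ be the maximum of $|f|$ on the circle $|\lambda-\lambda_0|=s$; note that $M(s)>r_1$. By Bernstein's inequality on the growth of polynomials, the maximum of $|P_k|$ on the circle of radius $a/2$ is at most $2^{\varepsilon k}$ times its maximum on the circle of radius $a/4$. Hence $M(a/2)^k\leq C2^{\varepsilon k}M(a/4)^k$ with $C$ independent of $k$. Letting $k\to\infty$ and then $\varepsilon\to0$, we get $M(a/2)\leq M(a/4)$. This is impossible for a non-constant $f$.
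\end{proof}

\begin{prop}\label{const}
Every multiplicative function is constant.
\end{prop}
\begin{proof}
Let $f$ be multiplicative and non-constant. We may assume that $\|f\|_\infty=1$. Let $g:=Tf$. Lemma \ref{window} with $S=\nat$ shows that $\limsup_{t\to\infty}|g(t)|=1$. So there are $t_j\to\infty$ and $\zeta$ with $|\zeta|=1$ such that $g(t_j)\to\zeta$. From (\ref{fejer}),
\[
\int_\real|f(iy/t_j)-\zeta|^2\kappa(y)\,dy\leq2-2\re\big(\overline\zeta g(t_j)\big)\to0.
\]
Since $\kappa>0$ almost everywhere, we may assume that $f(iy/t_j)\to\zeta$ for almost every $y$. Now
\[
g(xt_j)-\zeta=\int_\real\big(f(iy/t_j)-\zeta\big)\,x\kappa(xy)\,dy,
\]
and $x\kappa(xy)\leq C/(1+y^2)$ when $x$ ranges over a compact subset of $(0,\infty)$. Hence $g(xt_j)\to\zeta$ locally uniformly in $x>0$. Lemma \ref{window}, applied to $f-\zeta$ with $r=0$ and $S=\{\lfloor t_j\rfloor\}$, gives $f\equiv\zeta$, a contradiction.
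\end{proof}

\subsection{On the domain of attraction of the Cauchy distribution}
Until the end of the proof of Theorem \ref{rate}, we fix $\mu,\nu\in\cP(\real)$, where $\nu$ is not a point measure, and write
\[
b:=b_\nu,\qquad d_n:=d(\mu^{\ast n},\nu^{\boxplus n}).
\]
For $R\geq1$, let $\mu_R$ and $\nu_R$ be the images of $\mu$ and $\nu$ under $x\mapsto(x-\im b(R))/R$, and let
\[
N(R):=\frac R{\re b(R)},\qquad B_R(\lambda):=\frac{b(R\lambda)-i\im b(R)}{\re b(R)}.
\]
The function $N$ is continuous and tends to infinity. So for large $n$ we can choose $R_n$ with $N(R_n)=n$, and then $R_n\to\infty$.

\begin{prop}\label{slow}
Suppose that $d_n\to0$. Then $B_R\to1$ locally uniformly on $\hp$ as $R\to\infty$. Moreover, $\mu_{R_n}^{\ast n}$ and $\nu_{R_n}^{\boxplus n}$ converge weakly to $\gamma_1$.
\end{prop}
\begin{proof}
The functions $B_R$ map $\hp$ into $\hp$ and fix $1$, so they form a normal family. Let $R\to\infty$ along a sequence such that $B_R\to B$. Let $s>0$, and let $n=n(R)$ be any integers with $n/N(R)\to s$. For $u>0$, Lemma \ref{fourier} with $t=u/R$ and $\omega=R\lambda$ reads
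\[
\widehat{\nu_R^{\boxplus n}}(u)=\frac{e^{iu\im b(R)/R}}{2\pi iu}\int_{\re\lambda=1}e^{u\lambda-u\frac{n-1}{N(R)}B_R(\lambda)}\Big(\int_\real\frac{\nu(dx)}{(\lambda+ix/R)^2}\Big)d\lambda.
\]
The inner integral converges to $\lambda^{-2}$ in $L^1$ on the line, and $b(R)/R\to0$. Therefore
\begin{equation}\label{limit}
\widehat{\nu_R^{\boxplus n}}(u)\to T(e^{-suB})(u)=\frac1{2\pi i}\int_{\re\lambda=1}e^{\lambda-suB(\lambda/u)}\frac{d\lambda}{\lambda^2}.
\end{equation}
The limit is continuous in $u>0$. Testing against Schwartz functions, we see that $\nu_R^{\boxplus n}$ converges vaguely to a measure $\rho_s$ whose Fourier transform on $(0,\infty)$ is (\ref{limit}). Since $d_n\to0$, the measures $\mu_R^{\ast n}$ also converge vaguely to $\rho_s$.

We show that no mass is lost. By the Nevanlinna representation, there is $\beta\geq0$ such that $uB(\lambda/u)\to\beta\lambda$ as $u\to0$. So (\ref{limit}) gives $\rho_s(\real)=\max\{1-s\beta,0\}$. On the other hand, $\mu_R^{\ast2n}=\mu_R^{\ast n}\ast\mu_R^{\ast n}$ implies $\rho_{2s}\geq\rho_s\ast\rho_s$. If $\beta$ were positive, $s=1/(2\beta)$ would give $\rho_s\neq0$ and $\rho_{2s}=0$. Hence $\beta=0$ and the convergence is weak.

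It follows that $\rho_{ks}=\rho_s^{\ast k}$ for all $s>0$ and $k\in\nat$. We evaluate the Fourier transforms at $u$ and choose $s=1/u$, to obtain
\[
T(e^{-kB})(u)=\big(T(e^{-B})(u)\big)^k,\qquad u>0.
\]
Thus $e^{-B}$ is multiplicative. By Proposition \ref{const}, $B\equiv B(1)=1$. This proves the first assertion. Now (\ref{limit}) with $s=1$ equals $e^{-u}$, which proves the second.
\end{proof}

\begin{thm}\label{merge}
Let $\mu,\nu\in\cP(\real)$, where $\nu$ is not a point measure. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $d(\mu^{\ast n},\nu^{\boxplus n})\to0$.
\item There are $a_n>0$ and $c_n\in\real$ such that the images of both $\mu^{\ast n}$ and $\nu^{\ast n}$ under $x\mapsto(x-c_n)/a_n$ converge weakly to the Cauchy distribution $\gamma_1$.
\end{enumerate}
In particular, $d(\nu^{\ast n},\nu^{\boxplus n})\to0$ if and only if $\nu$ is in the domain of attraction of the Cauchy distribution.
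\end{thm}
\begin{proof}
By the theorem of Bercovici and Pata, (2) is unchanged if $\nu^{\ast n}$ is replaced by $\nu^{\boxplus n}$. So (1) implies (2) by Proposition \ref{slow}. The converse holds because weak convergence to a measure without atoms implies convergence in the Kolmogorov distance.
\end{proof}
The last condition is explicit. It means that $\nu((x,\infty))\sim\nu((-\infty,-x))\sim L(x)/x$ as $x\to\infty$, for a slowly varying function $L$ \cite[Chapter XVII]{F}.

\section{On the speed of merging}\label{sec4}
Proposition \ref{slow} concerns only the tails. The next lemma converts it into an exact statement at a given frequency. We will use it twice, first for long blocks of the random walk and then for single steps.

\begin{lem}\label{key}
Suppose that $d_n\to0$. Let $k\to\infty$ along a sequence of integers, and let $n_k\in\nat$ and $r_k\geq1$. Put
\[
\alpha_k:=\frac{n_k\re b(kr_k)}{r_k},\qquad q_k(u):=\widehat\mu(u/r_k)^{n_k}\exp\Big(\frac{n_kb(kr_k)}{r_k}\,u\Big).
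\]
Assume that $\alpha_k\to\alpha<\infty$ and that $q_k\to q$ locally uniformly on $(0,\infty)$. Assume also that, for some $\vartheta>0$ and all large $k$, we have $d_{jn_k}\leq\vartheta^j$ for every $j\geq k$. Then $q(u_0)=1$ at every $u_0>0$ with $|q(u_0)|>\vartheta e^{\alpha u_0}$.
\end{lem}
\begin{proof}
Suppose that $q_0:=q(u_0)\neq1$. Choose $\alpha'>\alpha$ with $\eta:=\vartheta e^{\alpha'u_0}/|q_0|<1$. Let $K:=(1+|q_0|)/|q_0-1|\geq1$, and choose $M\in\nat$ with $K^2\eta^M\leq1/16$. We define
\[
Q_k:=\Big(\frac{q_k}{q_0}\Big)^M\frac{q_k-1}{q_0-1},\qquad\chi(u):=\Big(\frac u{u_0}\,e^{1-u/u_0}\Big)^m,
\]
where the integer $m$ is fixed so large that, for all large $k$,
\begin{align}
&4\chi(u)\,|1-Q_k(u)|\,(1+|Q_k(u)|)\leq e^{-1-u}&&(u>0),\label{c1}\\
&\frac{j\alpha_ku_0}{mk}\leq\frac12,\quad\Big(1-\frac{j\alpha_ku_0}{mk}\Big)^{-mk-1}\leq2e^{j\alpha'u_0}&&(0\leq j\leq2(M+1)k).\label{c2}
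\end{align}
Condition (\ref{c2}) holds for large $m$ because $j\alpha_ku_0/(mk)=O(1/m)$ and $\alpha'>\alpha$. As for (\ref{c1}), note that $\chi\leq1$ and that $Q_k$ converges locally uniformly to a continuous function equal to $1$ at $u_0$. So (\ref{c1}) holds in a neighborhood of $u_0$ independent of $m$. Outside this neighborhood we have $\chi(u)\leq e^{-cm(1+u)}$ for some $c>0$, while $|q_k(u)|\leq e^{\alpha'u}$. So (\ref{c1}) holds there for large $m$.

Let $l:=mk$, $\lambda_0:=m/u_0$ and $I_k:=\int_0^\infty\chi^k\,du$. Then $\chi(u)^k=(e/u_0)^lu^le^{-k\lambda_0u}$. The numbers $I_k$ are bounded, and $I_k^{1/k}\to\max\chi=1$. We claim that
\begin{equation}\label{claim}
\int_0^\infty\chi^kQ_k^{\,p}\,du=O(k16^{-k})\quad\text{uniformly for integers }k\leq p<2k.
\end{equation}

Let us first derive a contradiction from (\ref{claim}). We expand $1=(Q_k+(1-Q_k))^{2k-1}$ by the binomial theorem. The terms where the exponent of $Q_k$ is at least $k$ add up to a linear combination of $Q_k^{\,p}$, $k\leq p<2k$, and the absolute values of its coefficients have sum at most $8^k$. The sum of the other terms has modulus at most $(4|1-Q_k|(1+|Q_k|))^k$. Multiplying by $\chi^k$ and integrating, we get $I_k\leq O(k2^{-k})+e^{-k}$ from (\ref{claim}) and (\ref{c1}). This contradicts $I_k^{1/k}\to1$.

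To prove (\ref{claim}), we first replace classical powers by free powers. Write $n=n_k$, $r=r_k$, $R=kr$ and
\[
y_j(u):=\widehat{\nu^{\boxplus jn}}(u/r)\,e^{jnb(R)u/r}.
\]
The functions $e^{-j\alpha_ku}q_k(u)^j$ and $e^{-j\alpha_ku}y_j(u)$ are the Fourier transforms of the images of $\mu^{\ast jn}$ and $\nu^{\boxplus jn}$ under one affine map. Hence (\ref{kol}) and (\ref{c2}) give, for $k\leq j\leq2(M+1)k$,
\[
\begin{split}
\Big|\int_0^\infty\chi^k(q_k^j-y_j)\,du\Big|&\leq\pi(l+1)\vartheta^j\int_0^\infty\chi^ke^{j\alpha_ku}du\\
&=\pi(l+1)\vartheta^j\Big(1-\frac{j\alpha_ku_0}{l}\Big)^{-l-1}I_k\leq2\pi(l+1)I_k\,\eta^j|q_0|^j.
\end{split}
\]
Now $Q_k^{\,p}$ is a linear combination of $(q_k/q_0)^j$, $Mp\leq j\leq(M+1)p$, and the absolute values of its coefficients have sum $K^p\leq K^{2k}$. So replacing each $q_k^j$ by $y_j$ changes the integral in (\ref{claim}) by $O(kK^{2k}\eta^{Mk})=O(k16^{-k})$. After this replacement the integral becomes
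\begin{equation}\label{diff}
\frac1{(q_0^M(q_0-1))^p}\sum_{h=0}^p(-1)^{p-h}\binom ph\int_0^\infty\chi^ky_{Mp+h}\,du.
\end{equation}

Next we show that the integrals in (\ref{diff}) depend analytically on the index. The functions
\[
\beta_k(w):=\frac nr\big(b(Rw)-b(R)\big)=\alpha_k(B_R(w)-1),\qquad\varepsilon_k(w):=\frac{b(Rw)}R
\]
tend to $0$ locally uniformly on $\hp$, the first one by Proposition \ref{slow}. Fix any $L\geq4(M+1)$. For large $k$ we have $L|\beta_k|+|\varepsilon_k|<\lambda_0/8$ on the disc $|w-\lambda_0|\leq\lambda_0/2$. By Rouch\'e's theorem, for complex $x,\lambda$ with $|x|\leq L$ and $|\lambda-\lambda_0|\leq\lambda_0/4$, the equation
\[
w=\lambda+x\beta_k(w)-\varepsilon_k(w)
\]
has exactly one root $w$ in that disc, and the root is analytic in $(x,\lambda)$. Let $H(x,\lambda):=1/(w+\varepsilon_k(w))=R\,\cG_\nu(Rw)$. Then $|H|\leq4/\lambda_0$.

When $x=j/k$, the equation says that $\omega:=Rw$ satisfies $\omega-(jn-1)b(\omega)=R\lambda-jnb(R)$. For $1\leq j\leq2(M+1)k$, the right hand side lies in $\hp$ by (\ref{c2}). So (\ref{sub}) and (\ref{G}) give
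\[
H(j/k,\lambda)=R\,\cG_{\nu^{\boxplus jn}}\big(R\lambda-jnb(R)\big)=k\int_0^\infty e^{-k\lambda u}y_j(u)\,du.
\]
Differentiating $l$ times in $\lambda$, we find that $\int_0^\infty\chi^ky_j\,du=\Psi(j/k)$, where
\[
\Psi(x):=\frac1k\Big(\frac{-e}{ku_0}\Big)^l\,\partial_\lambda^lH(x,\lambda_0).
\]
Cauchy's estimate and $l!\leq(mk)^l$ show that $|\Psi(x)|\leq(4/\lambda_0)(4e)^{mk}$ for $|x|\leq L$.

The sum in (\ref{diff}) is a $p$-th difference of $\Psi$ with step $1/k$, taken inside $[0,L/2]$. Its modulus is therefore at most
\[
k^{-p}\max_{[0,L/2]}|\Psi^{(p)}|\leq\frac{p!}{k^p}\Big(\frac2L\Big)^p\frac4{\lambda_0}(4e)^{mk}\leq\frac4{\lambda_0}\Big(\frac{4(4e)^m}L\Big)^p.
\]
The numbers $m,M,q_0$ do not depend on $L$. Taking $L$ large, we conclude that (\ref{diff}) is $O(16^{-k})$. This proves (\ref{claim}).
\end{proof}

\begin{thm}\label{rate}
Let $\mu,\nu\in\cP(\real)$, where $\nu$ is not a point measure, and let
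\[
\theta:=\limsup_{n\to\infty}d(\mu^{\ast n},\nu^{\boxplus n})^{1/n}.
\]
\begin{enumerate}[\rm(1)]
\item If $\theta<1$, there is $c\in\hp$ such that $\widehat\mu(t)=e^{-ct}$ for every $t\geq0$ with $|\widehat\mu(t)|>\theta$.
\item $\theta=0$ if and only if $\mu=\nu$ is a Cauchy distribution.
\end{enumerate}
\end{thm}
\begin{proof}
(1) We first prove that $b(R)$ converges to a point of $\hp$ as $R\to\infty$. This is the case if
\[
\liminf_{n\to\infty}\ \sup_{R\geq R_n}\frac{|b(R)-b(R_n)|}{\re b(R_n)}=0,
\]
since then $\re b(R)$ is eventually bounded above and away from $0$, and Cauchy's criterion applies. Otherwise, by continuity, there are $\varepsilon\in(0,1/2]$ and, for all large $n$, numbers $R_n'>R_n$ such that
\[
|b(R_n')-b(R_n)|=\varepsilon\re b(R_n).
\]
Since $B_R\to1$ locally uniformly, we have $k:=\lfloor R_n'/R_n\rfloor\to\infty$, and also $b(kR_n)=b(R_n')+o(\re b(R_n))$. Along a subsequence, $k$ is strictly increasing and
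\[
\frac{b(kR_n)-b(R_n)}{\re b(R_n)}\to\xi,\qquad|\xi|=\varepsilon.
\]
We apply Lemma \ref{key} with $n_k=n$ and $r_k=R_n$. As $n/R_n=1/\re b(R_n)$, we have $\alpha_k\to1+\re\xi$, and Proposition \ref{slow} gives
\[
q_k(u)=\widehat{\mu_{R_n}^{\ast n}}(u)\,e^u\exp\Big(u\,\frac{b(kR_n)-b(R_n)}{\re b(R_n)}\Big)\to e^{\xi u}
\]
locally uniformly. Since $\theta<1$ and $n_k\to\infty$, every $\vartheta>0$ is admissible. Hence $e^{\xi u}=1$ for all $u>0$, which contradicts $\xi\neq0$.

Thus $b(R)\to c\in\hp$. We apply Lemma \ref{key} again, now with $n_k=r_k=1$. Then $\alpha=\re c$ and $q(u)=\widehat\mu(u)e^{cu}$, and every $\vartheta>\theta$ is admissible. The conclusion of the lemma is (1).

(2) The ``if'' part is clear. Suppose that $\theta=0$. By (1), the continuous function $\widehat\mu(t)e^{ct}$, $t\geq0$, takes only the values $0$ and $1$. So $\mu=\gamma_c$. For large $R$, let $n:=\lfloor R/(4|c|)\rfloor$ and $z:=R-(n-1)b(R)$. Then $\re z\geq R/2$. By (\ref{sub}) and (\ref{kol}),
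\[
\Big|\frac1{z+nb(R)}-\frac1{z+nc}\Big|=|\cG_{\nu^{\boxplus n}}(z)-\cG_{\mu^{\ast n}}(z)|\leq\frac{2\pi d_n}R,
\]
so that $|b(R)-c|=O(d_n)$. Hence the bounded analytic function $e^{-b}-e^{-c}$ on $\hp$ decays faster than every exponential along the positive axis. By the Phragm\'en--Lindel\"of principle it vanishes identically. Therefore $b\equiv c$ and $\nu=\gamma_c$.
\end{proof}

We now obtain classical counterparts of the fixed point theorem of \cite{AH}.
\begin{cor}\label{semi}
\begin{enumerate}[\rm(1)]
\item A measure $\mu\in\cP(\real)$ satisfies $\mu^{\ast n}=\mu^{\boxplus n}$ for all large $n$ if and only if $\mu\in\cC$.
\item Every subsemigroup of $(\cP(\real),\ast)$ on which $\ast$ and $\boxplus$ agree is contained in $\cC$. In particular, the only weakly continuous families $(\mu_t)_{t\geq0}$ with $\mu_s\ast\mu_t=\mu_{s+t}=\mu_s\boxplus\mu_t$ are $\mu_t=\gamma_{ct}$, $\re c\geq0$.
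\item If $\mu$ is classically infinitely divisible and $\Lambda$ fixes $\mu^{\ast n}$ for all large $n$, then $\mu\in\cC$.
\end{enumerate}
\end{cor}
\begin{proof}
Point measures are in $\cC$, so we may disregard them. Theorem \ref{rate}(2) with $\nu=\mu$ gives (1), and (1) implies (2). For (3), take $\nu=\Lambda(\mu)$ and note that $\Lambda(\mu^{\ast n})=\nu^{\boxplus n}$.
\end{proof}

\begin{exa}
No exponential rate is enough in Theorem \ref{rate}(2). Let $a,\varepsilon>0$, let $\sigma$ be the symmetric measure with $b_\sigma(z)=\varepsilon(1+e^{-z})$, and let $\mu=\nu=\sigma\ast\gamma_a=\sigma\boxplus\gamma_a$. By (\ref{sub0}), we have $\re\omega_n(z)\geq\re z$ and
\[
\cF_{\sigma^{\boxplus n}}(z)=z+nb_\sigma(\omega_n(z))=z+n\varepsilon+O(e^{-\re z})
\]
for each $n$. So $\cG_{\sigma^{\boxplus n}}(z)-1/(z+n\varepsilon)=O(|z|^{-2}e^{-\re z})$, and Laplace inversion gives $\widehat{\sigma^{\boxplus n}}(t)=e^{-n\varepsilon t}=\widehat\sigma(t)^n$ for $0\leq t\leq1$. Since $\mu^{\ast n}=\sigma^{\ast n}\ast\gamma_{na}$ and $\mu^{\boxplus n}=\sigma^{\boxplus n}\ast\gamma_{na}$, Fourier inversion yields
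\[
d(\mu^{\ast n},\mu^{\boxplus n})\leq\frac1\pi\int_1^\infty\frac{2e^{-nat}}t\,dt\leq\frac{e^{-na}}{na}.
\]
On the other hand, $\widehat\sigma(t)=e^{-\varepsilon t}-\varepsilon(t-1)e^{-\varepsilon(t-1)}$ for $1\leq t\leq2$. Hence $\mu\notin\cC$, and Theorem \ref{rate}(1) gives $\theta\geq\widehat\mu(1)$. Altogether
\[
e^{-a-\varepsilon}\leq\theta\leq e^{-a}.
\]
Taking $\varepsilon$ small, we also see that the threshold $\theta$ in Theorem \ref{rate}(1) cannot be lowered to $\theta^{1+\delta}$ for any $\delta>0$.
\end{exa}

\section{On a single convolution}\label{sec5}
Let $\check\mu$ denote the reflection of $\mu$ about the origin. For the difference of two identically distributed variables, one step is enough to detect $\cC$.
\begin{prop}\label{reflect}
$\mu\ast\check\mu=\mu\boxplus\check\mu$ if and only if $\mu\in\cC$. In particular, a symmetric measure $\mu$ with $\mu\ast\mu=\mu\boxplus\mu$ is in $\cC$.
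\end{prop}
\begin{proof}
Take a large $\lambda>0$ and put $\omega:=\cF_\mu^{-1}(\lambda)$. Then $\cF_{\check\mu}^{-1}(\lambda)=\overline\omega$. By (\ref{free}), $z:=2\re\omega-\lambda>0$ satisfies $\cG_{\mu\boxplus\check\mu}(z)=1/\lambda$. The Cauchy--Schwarz inequality gives
\[
\frac1{\lambda^2}=\Big|\int_0^\infty e^{-\lambda t}\,e^{(\lambda-\omega)t}\widehat\mu(t)\,dt\Big|^2\leq\frac1\lambda\int_0^\infty e^{-zt}|\widehat\mu(t)|^2dt=\frac1\lambda\,\cG_{\mu\ast\check\mu}(z).
\]
If the two convolutions agree, equality holds. Then $e^{(\lambda-\omega)t}\widehat\mu(t)$ is constant for $t\geq0$, that is, $\mu\in\cC$. The converse is clear.
\end{proof}

For general pairs there is no such rigidity. The construction below uses Fourier transforms which agree with a Cauchy one on an interval, in the spirit of the classical examples in \cite[Chapter XV]{F}.

\begin{thm}\label{pair}
There are symmetric measures $\mu_1,\mu_2\in\cP(\real)\setminus\cC$ such that $\mu_1\ast\mu_2=\mu_1\boxplus\mu_2$.
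\end{thm}
\begin{proof}
Let $h_0\neq0$ be a real smooth function supported in $[1,2]$. Let $h_2$ be a real smooth function equal to $0$ on $[0,2]$ and to $e^t$ on $[3,\infty)$. We look for $h_1=h_0+h$, with $h$ supported in $[3,\infty)$, and for measures with $\widehat{\mu_j}(t)=e^{-ct}(1+h_j(t))$, $t\geq0$. The point of these choices is that $h_1h_2=e^th$.

Let $H_0,H_2$ be the Laplace transforms of $h_0,h_2$. Three integrations by parts give $H_0(z)=O(|z|^{-3}e^{-\re z})$ and $H_2(z)=O(|z|^{-3}e^{-2\re z})$ for $\re z\geq2$. For a large $R$, let $\mathcal K$ be the set of the analytic functions $H$ on $\{\re z>R\}$ that are real on $(R,\infty)$ and satisfy
\[
|H(z)|\leq|z|^{-3}e^{-3\re z}.
\]
This set is convex, and compact for locally uniform convergence. The implied constants below do not depend on $R$ or on $H\in\mathcal K$.

Given $H\in\mathcal K$, put $H_1:=H_0+H$ and define $b_1,b_2$ by $1/(z+b_j)=1/z+H_j$. Then $b_j=-z^2H_j/(1+zH_j)=O(|z|^{-1}e^{-j\re z})$. The same bound holds for $b_j'$ when $\re z>R+1/2$. So for large $R$ and $\re z>R+1$, the contraction principle gives a unique solution of
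\[
\omega_1=z+b_2(\omega_2),\qquad\omega_2=z+b_1(\omega_1),\qquad|\omega_j-z|\leq1/2.
\]
It is analytic in $z$, real for real $z$, and continuous in $H$. Let
\[
b_3(z):=b_1(\omega_1)+b_2(\omega_2)=b_1(z)+b_2(z)+O(|z|^{-2}e^{-3\re z}).
\]
Then
\[
V(z):=\frac1{z+b_3(z)}-\frac1{z+b_1(z)}-\frac1{z+b_2(z)}+\frac1z=O(|z|^{-4}e^{-3\re z}).
\]
Hence, for large $R$, the map $H\mapsto V(\,\cdot+1)$ sends $\mathcal K$ continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point $H$. The bound defining $\mathcal K$ shows that $H$ is the Laplace transform of a real continuous function $h$ of at most exponential growth, supported in $[3,\infty)$. The Laplace transform of $h_1h_2=e^th$ is $H(z-1)=V(z)$. Therefore
\begin{equation}\label{prod}
\int_0^\infty e^{-zt}(1+h_1(t))(1+h_2(t))\,dt=\frac1{z+b_3(z)}
\end{equation}
for large $\re z$.

Let $c:=R+2$. The function $c+b_j(z+c)$, $j=1,2$, is bounded on $\hp$, has positive real part and is real on $(0,\infty)$. So it equals $b_{\mu_j}$ for a symmetric $\mu_j\in\cP(\real)$. By (\ref{G}), $\widehat{\mu_j}(t)=e^{-ct}(1+h_j(t))$. As $h_j$ vanishes on $[0,1]$ but not identically, $\mu_j\notin\cC$.

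Finally, let $z$ be large and real, and put $\lambda:=z+b_3(z)$. By (\ref{prod}), $\cF_{\mu_1\ast\mu_2}(z-2c)=\lambda$. On the other hand, $\cF_{\mu_j}(\omega_j-c)=\omega_j+b_j(\omega_j)=\lambda$ for $j=1,2$. So (\ref{free}) gives
\[
\cF_{\mu_1\boxplus\mu_2}^{-1}(\lambda)=\omega_1+\omega_2-2c-\lambda=z-2c.
\]
Thus the two convolutions have the same transform.
\end{proof}

\appendix
\section{Appendix}
\subsection{Periodic points of $\Lambda$}
Corollary \ref{semi}(3) determines the semigroups of fixed points of $\Lambda$. Under a reality assumption we can also treat individual measures. We call $\mu$ a periodic point if $\Lambda^p(\mu)$ is defined and equal to $\mu$ for some $p\geq1$.

\begin{prop}
Let $\mu$ be a periodic point of $\Lambda$. If $\mu$ is symmetric about a point or is supported on a half-line, then $\mu\in\cC$.
\end{prop}
\begin{proof}
We may assume that $\mu$ is symmetric about $0$ or is supported on $[0,\infty)$. Both properties are preserved by $\Lambda$; for the second one see \cite{AHS}.

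Let $\rho\notin\cC$ be symmetric and classically infinitely divisible. Then $\widehat\rho=e^{-\psi}$ with $\psi$ real and not linear on $[0,\infty)$. Barndorff-Nielsen and Thorbj\o rnsen \cite{BNT} expressed $\Lambda$ by a Laplace transform; in our notation,
\[
\cF_{\Lambda(\rho)}^{-1}(\lambda)=\lambda-\Phi(\lambda),\qquad\Phi(\lambda):=\lambda^2\int_0^\infty e^{-\lambda t}\psi(t)\,dt.
\]
For large $\lambda>0$, put $z:=\lambda-\Phi(\lambda)>0$. The function $t\Phi(\lambda)-\psi(t)$ is not constant, and it has mean zero under the measure $\lambda e^{-\lambda t}dt$. By Jensen's inequality,
\[
\lambda\cG_\rho(z)=\int_0^\infty e^{t\Phi(\lambda)-\psi(t)}\lambda e^{-\lambda t}\,dt>1=\lambda\cG_{\Lambda(\rho)}(z).
\]
So $\cG_{\Lambda(\rho)}(z)<\cG_\rho(z)$ for all large $z>0$. Since $\Lambda$ fixes $\cC$ pointwise, a periodic orbit of a measure outside $\cC$ would stay outside $\cC$, and these strict inequalities exclude it.

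If $\rho$ is supported on $[0,\infty)$ and is not a point measure, we use the Laplace exponent $\psi(t):=-\log\int e^{-tx}\rho(dx)$ and the transform $\int(z+x)^{-1}\rho(dx)$ in place of $\cG_\rho(z)$. The identities above remain true by analytic continuation through a right angle, and the same argument applies.
\end{proof}

\end{document}
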